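\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator*{\Av}{Av}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal $p$-adic estimates of abelian Artin $L$-functions on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho$ be a finite character on a curve over a finite field of characteristic $p$. We determine the best possible lower bound for the Newton polygon of $L(\rho,s)$ in terms of the genus, the Swan conductors and the tame exponents, whenever $\rho^p$ is tamely ramified. The prime, the genus and the tame part of $\rho$ are arbitrary. The bound is a supremum of Riemann sums for the integral that defines the Hodge polygon. When the exponents lie in $\frac1{p-1}\Z$, we also find the best bound for wild parts of any order whose ramification breaks are minimal. This answers a question of Kramer-Miller in these cases. Both results rest on a family of bounds valid for every ramified finite character, which sharpens and corrects his ``Newton over Hodge'' theorem.
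\end{abstract}

\tableofcontents

\section{Introduction}
Let $p$ be any prime and let $X$ be a smooth, proper, geometrically connected curve of genus $g$ over a finite field $\F_q$ of characteristic $p$. Let $\rho$ be a $\overline{\Q}_p$-valued character of finite order of the absolute Galois group of $\F_q(X)$. We assume that its ramification locus $\Sigma$ is nonempty, and we enlarge $q$ so that $\Sigma$ consists of $m$ rational points. The $L$-function
\[
L(\rho,s)=\prod_{x\notin\Sigma}\bigl(1-\rho(\mathrm{Frob}_x)s^{\deg x}\bigr)^{-1},
\]
formed with arithmetic Frobenius elements, is a polynomial. Write $r$ for its degree and $NP(\rho)$ for its $q$-adic Newton polygon, viewed as a function on $[0,r]$.

In \cite{KM}, Kramer-Miller gives a lower bound for $NP(\rho)$ in terms of local invariants, for $p\ge3$. He expects that it is attained only under congruence conditions, and asks for the Newton polygon of a generic character with given invariants \cite[\S1.3]{KM}. By semicontinuity, this is the problem of finding the optimal bound.

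\subsection{Statement of main results}\label{ss:main}
Write $\rho=\rho^{wild}\chi$, where $\rho^{wild}$ has $p$-power order and $\chi$ has order $N$ prime to $p$. Let $\{z\}$ denote the fractional part of $z$, let $z^+=\max(z,0)$, and let $\Av_t$ denote the mean of a periodic function of $t\in\Z$.
\begin{enumerate}
\item (local) Let $Q\in\Sigma$, with uniformizer $u_Q$ and Swan conductor $s_Q$. We call $Q$ \emph{wild} if $s_Q>0$ and \emph{tame} otherwise. The \emph{exponent} $\theta_Q\in[0,1)\cap\Z_{(p)}$ is defined by requiring that inertia act on $u_Q^{\theta_Q}$ through $\chi$. Let $\theta_{Q,t}$ be the exponent of $\chi^{p^t}$, so that $\theta_{Q,t+1}=\{p\theta_{Q,t}\}$, and set
\[
\cS_{Q,t}=\{\,j/s_Q : j\in\theta_{Q,t}+\Z,\ 0<j<s_Q\,\}.
\]
\item (global) Let $\Omega_t=\sum_Q\theta_{Q,t}$, which is an integer, and let $m_0$ be the number of $Q$ with $\theta_Q=0$. Define the multiset
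\[
\cS_t=\{\underbrace{0,\dots,0}_{g-1+m_0+\Omega_t}\}\sqcup\{\underbrace{1,\dots,1}_{g-1+m-\Omega_t}\}\sqcup\bigsqcup_{Q}\cS_{Q,t}.
\]
It has $r=2g-2+\sum_Q(s_Q+1)$ elements. Let $\nu_t(z)$ be the number of $y\in\cS_t$ with $y\le\{z\}$.
\end{enumerate}
The \emph{Hodge polygon} $HP$ is the average over $t$ of the polygons with slopes $\cS_t$. Its value at an integer $k$ is
\[
HP(k)=\Av_t\int_0^1\bigl(k-\nu_t(z)\bigr)^+dz .
\]
We define a second polygon $GP$ by its values at the integers $0\le k\le r$:
\begin{equation}\label{eq:GP}
GP(k)=\sup_{z\in\Z_{(p)}/\Z}\ \Av_t\ \frac1{p-1}\sum_{c=1}^{p-1}\Bigl(k-\nu_t\Bigl(p^tz+\frac cp\Bigr)\Bigr)^+ .
\end{equation}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item If $\rho^p$ is tamely ramified, then $NP(\rho)\ge GP\ge HP$, and the three polygons have the same endpoints.
\item This bound is optimal. Fix $g\ge0$ and $m\ge1$ pairs $(s_Q,\theta_Q)\ne(0,0)$, with each $s_Q$ zero or prime to $p$ and with $\sum\theta_Q\in\Z$. Then over some finite field of characteristic $p$ there are a curve of genus $g$ and a character $\rho$ with these invariants such that $\rho^p$ is tame and $NP(\rho)=GP$.
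\end{enumerate}
\end{theorem}

The hypothesis on $\rho^p$ is automatic when all the $s_Q$ are smaller than $p$.

\begin{remark}
When $N\mid p-1$, the polygon $HP$ is the bound of \cite[Theorem 1.1]{KM}, up to the convention that distinguishes $\rho$ from $\rho^{-1}$. For general $N$, the polygon of \cite{KM} is obtained by averaging the slopes over $t$ at each point separately and sorting afterwards. The next example shows that this is not always a lower bound.
\end{remark}

\begin{example}
Let $q=11^2$, let $\omega$ be the Teichm\"uller character, and let $\psi$ be a nontrivial additive character. For $b\in\F_q^\times$, the sum $S(b)=\sum_{x\ne0}\omega^{-40}(x)\psi(x+b/x)$ is the linear coefficient of an $L$-function with $s_0=s_\infty=1$ and exponents $\frac13,\frac23$. The polygon of \cite{KM} has slopes $\frac12,\frac12$. However, $\sum_b\omega^{-4}(b)S(b)$ is the product of the Gauss sums of $\omega^{-44}$ and $\omega^{-4}$. By Stickelberger's theorem it has $q$-adic valuation $\frac{4+4}{20}$, so some $S(b)$ has valuation at most $\frac25$. Here $GP$ has slopes $\frac25,\frac35$, and the supremum in \eqref{eq:GP} is reached at $z=\frac25$. In particular, $GP$ is not a concatenation of local contributions.
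\end{example}

\begin{remark}
Earlier work on generic Newton polygons mostly concerns $\mathbb P^1$. For $p$ large compared with the Swan conductors, see Zhu \cite{Zhu} and Blache--F\'erard \cite{BF1} for one pole, \cite{BF2} for a tame twist, and Moore--Zhu \cite{MZ} for two poles. Blache studied the generic first slope for all $p$ in \cite{Bl1}, and settled tame characters of $\mathbb P^1$ in \cite{Bl2}. In higher genus, Booher--Pries \cite{BP} and Kramer-Miller--Upton \cite{KU} study when a character of $p$-power order attains $HP$.
\end{remark}

\subsubsection{Higher powers of $p$}
For $0\le\tau\le1-\frac1p$, let $\phi_\tau:\R\to\R$ be the continuous map that equals $px$ on $[\tau,\tau+\frac1p]$, is constant on $[\tau+\frac1p,\tau+1]$, and satisfies $\phi_\tau(x+1)=\phi_\tau(x)+1$. Its normalized rotation number
\[
\mathrm{rot}(\tau)=\frac1{p-1}\lim_{T\to\infty}\frac{\phi_\tau^{T}(x)}{T}
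\]
is independent of $x$. It is a continuous nondecreasing function of $\tau$ which rises from $0$ to $1$, a classical devil's staircase (cf.\ \cite{BS}). For $y\in(0,1)\cap\Z_{(p)}$, let $y=y_0,y_1,\dots$ be the periodic sequence with $\{py_{j+1}\}=y_j$. Put
\[
\tau(y)=\min_{j\ge0}\ \max\Bigl(y_0-\tfrac1p,\dots,y_{j-1}-\tfrac1p,\ y_j\Bigr),\qquad \lambda(y)=\mathrm{rot}(\tau(y)).
\]
Extend $\lambda$ to $\Z_{(p)}$ by $\lambda(0)=0$ and $\lambda(y+1)=\lambda(y)+1$.

Suppose that $\rho^{wild}$ has order $p^{n_Q}$ on inertia at a wild point $Q$, and put $e_Q=p^{n_Q-1}$. Each positive upper ramification break is at least $p$ times the preceding one. We call the breaks \emph{minimal} if they are $d_Q,pd_Q,\dots,e_Qd_Q=s_Q$ for some $d_Q$.

\begin{theorem}\label{thm:higher}
Assume that $(p-1)\theta_Q\in\Z$ for all $Q$ and that the breaks at each wild point are minimal. Let $P$ be the polygon whose slopes are obtained from $\cS_0$ by replacing each $y\in\cS_{Q,0}$ with $\lambda(e_Qy)/e_Q$.
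\begin{enumerate}
\item We have $NP(\rho)\ge P$.
\item Fix the $n_Q$ and $d_Q$, and fix $X,\Sigma,\chi$ such that the reciprocal zeros of $L(\chi,s)$ have only the slopes $0$ and $1$. Then $P$ is attained by a character on $X$ with these data, over a finite extension of $\F_q$.
\end{enumerate}
\end{theorem}

Pairs $(X,\chi)$ as in (2) exist for every genus and all such exponents. This follows from Theorem \ref{thm:main} if some $\theta_Q\neq0$; otherwise take $\chi$ trivial and $X$ ordinary. Thus $P$ is optimal. Characters of order $p^n$ on $\mathbb G_m$ are treated for large $p$ in \cite{MZ}.

Both lower bounds are cases of a theorem with no hypothesis on $\rho$. Let $s_Q^{(i)}$ be the Swan conductor of $\rho^{p^i}$ at $Q$. A \emph{weight} $H$ assigns to each wild point $Q$ a nondecreasing function $H_Q:\R\to\R$ with
\[
H_Q(0)=0,\qquad H_Q(y+1)=H_Q(y)+1,\qquad H_Q\bigl(y+s_Q^{(i)}/s_Q\bigr)\le H_Q(y)+p^{-i}\quad(i\ge1).
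\]
The last condition is empty when $\rho^p$ is tame. For $y\in\cS_{Q,t}$ we compute $H(y)$ and $H(py)$ using $H_Q$. For $y=0,1$ they mean $y$ and $py$.

\begin{theorem}\label{thm:weights}
For every periodic sequence of weights $(H_t)_{t\in\Z}$, the polygon $NP(\rho)$ lies above the average over $t$ of the polygons with slopes
\[
\frac{H_{t+1}(py)-H_t(y)}{p-1},\qquad y\in\cS_t .
\]
In particular $NP(\rho)\ge HP$, and these two polygons have the same endpoints.
\end{theorem}

\subsection{Outline of proof}
\paragraph{The lower bound.} Following Adolphson--Sperber \cite{AS} and Kramer-Miller \cite{KM}, we treat the conjugates $\rho^{wild}\chi^{p^t}$ together. As in \cite{KM}, we realize polar parts by global forms using Riemann--Roch. We work in cohomology, where two Frobenius lifts differ by a homotopy divisible by $p$, so no special global lift is needed.

\paragraph{Optimality.} Over the generic point of the moduli space, the slope filtration is stable under the Gauss--Manin connection. It is a classical idea to combine this with the Kodaira--Spencer map to prove generic ordinarity. We use it to modify lattices one step at a time, somewhat as in Langton's proof of semistable reduction. Each application of Frobenius produces one base $p$ digit of the number $z$ in \eqref{eq:GP}.

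\paragraph{Higher powers of $p$.} On $\mathbb P^1$ we pass from order $p$ to order $p^n$ by the transfer argument of Liu--Wan \cite{LW}. We then reach other curves by a degeneration in the spirit of \cite{BP}.

\subsection{Further remarks}
One would like the supremum of the bounds in Theorem \ref{thm:weights} to be optimal for all ramification data. This is false, as we show in \S\ref{ss:example}. We do not determine the optimal bound outside the cases of Theorems \ref{thm:main} and \ref{thm:higher}.

\section{Global setup}\label{s:setup}
\subsection{Conventions}
In \S\S\ref{s:setup}--\ref{s:generic}, the curve $X$ and the points of $\Sigma$ are defined over a separable closure $K$ of $\overline{\F}_p(x_1,\dots,x_\ell)$. The case $\ell=0$ suffices for the lower bounds. Let $C$ be the completed strict henselization of $W(\overline\F_p)[x_1,\dots,x_\ell]_{(p)}$, with the Frobenius lift $\sigma(x_i)=x_i^p$.

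Choose $n\ge1$ such that $p^n$ kills $\rho^{wild}$. Put $\cO=C[\zeta_{p^n}]$ and $L=\cO[1/p]$, and let $\sigma$ fix $\zeta_{p^n}$. Normalize the valuation by $v(p)=p-1$. Let $E$ be the Artin--Hasse exponential and define $\gamma_l$ by $E(\gamma_l)=\zeta_{p^l}$. Then $v(\gamma_l)=p^{1-l}$ and $\sum_{i\ge0}\gamma_l^{p^i}/p^i=0$. Put $\pi=\gamma_1$.

We assume that the uniformizers $u=u_Q$ have the following property:
\begin{itemize}
\item[$(*)$] At $Q$, the character $\rho^{wild}$ is a finite product of the Artin--Schreier--Witt characters of the vectors $[a_{l,j}u^{-j}]\in W_l(K((u)))$, over distinct pairs $(l,j)$ with $j>0$ prime to $p$ and $a_{l,j}\in\overline\F_p^\times$.
\end{itemize}
This always holds when $K=\overline\F_p$. We have $s_Q^{(i)}=\max_{l>i}p^{l-1-i}j$, the maximum being over the pairs that occur (see \cite{KW}). In particular $j\le s_Q^{(l-1)}$ for each such pair.

\subsection{Cohomology}\label{ss:coh}
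Lift $X$, the points of $\Sigma$ and the $u_Q$ to $C$. Let $A$ be the weakly complete coordinate ring of the lift of $U=X\setminus\Sigma$, with scalars extended to $\cO$. Let $Y\to X$ be the cyclic cover cut out by $\rho$, with group $G$, and let $B$ be the corresponding finite \'etale $A$-algebra. Fix a Frobenius lift $\sigma$ of $A$ defined over $C$. It extends to $B$ and commutes with $G$.

Let $M_t\subset B$ be the eigenspace of $\rho_t=\rho^{wild}\chi^{p^t}$, an invertible $A$-module. Set
\[
V_t=\bigl(M_t\otimes\Omega^1_{A/\cO}\big/dM_t\bigr)[1/p].
\]
Then $\sigma$ induces a semilinear map $F:V_t\to V_{t+1}$. All these objects have period $a$ in $t$, where $p^a\equiv1\bmod N$.

Let $R_Q$ be the ring of Laurent series in $u_Q$ over $\cO$ that converge on some annulus $0<v(u_Q)\le\delta$. We write $v$ for its Gauss valuation. It is a henselian discrete valuation ring, and $B\otimes_AR_Q$ is a product of rings $R_{Q'}$ of the same kind, indexed by the points $Q'$ of $Y$ above $Q$ \cite{Ma}. Put $M_{t,Q}=M_t\otimes_AR_Q$. We use the following standard facts (see \cite{vdP,Cr} and \cite[\S3.3]{KM}).
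\begin{enumerate}
\item An element of the $p$-adic completion of $B$ lies in $B$ if and only if its expansions lie in the rings $R_{Q'}$.
\item Since $\rho$ is ramified at each $Q$, the forms in $M_{t,Q}\,du$ have no residues. They have unique primitives in the $\rho_t$-eigenspace of the Robba rings above $Q$. The space $V_t$ is the $\rho_t$-eigenspace of $H^1_{cris}(Y)\otimes L$ and has dimension $r$. The pairing $\sum_Q\mathrm{Res}_Q(\omega\int\omega')$ between the spaces $V_t$ for $\rho$ and for $\rho^{-1}$ is perfect, and $F$ multiplies it by $p$.
\item Define $NP(\rho)$ by dividing the slopes of $F^a$ on $V_0$ by $a(p-1)$. For a character defined over a finite field this is the earlier polygon, by the trace formula.
\item Up to scaling, $NP(\rho)$ is the Newton polygon of a $\Q_p[G]$-isotypic factor of the $p$-divisible group of $\mathrm{Jac}(Y)$. This makes sense over any field of characteristic $p$. By spreading out and \cite[Theorem 2.3.1]{Ka}, any $\rho$ specializes to a character over a finite field with the same genus, ramification invariants and Newton polygon.
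\end{enumerate}

\section{Local Frobenius structures}
Fix $Q\in\Sigma$ and write $u=u_Q$ and $s=s_Q$. Let $\sigma_Q$ be the Frobenius lift of $R_Q$ with $\sigma_Q(u)=u^p$, extended to $R_{Q'}$. Let $\mathcal A_Q\subset R_Q$ be the ring of power series over $\cO$ in the monomials $\gamma_lu^{-j}$, for the pairs $(l,j)$ in $(*)$.

\begin{lemma}\label{lem:local}
There is $\varepsilon\in R_{Q'}$ with $v(\varepsilon-1)>0$ such that $M_{t,Q}=R_Q\,u^{\theta_{Q,t}}\varepsilon$ for all $t$, and
\[
\sigma_Q\varepsilon=\Theta\varepsilon,\qquad d\varepsilon=(\beta+p\beta')\,\varepsilon\,\frac{du}u,\qquad\Theta,\beta,\beta'\in\mathcal A_Q .
\]
If $Q$ is wild, then $\beta$ is a polynomial of degree $s$ in $u^{-1}$ whose leading coefficient $\beta_s$ has valuation $1$. If $Q$ is tame, then $\varepsilon=1$.
\end{lemma}

\begin{proof}
We construct one factor of $\varepsilon$ for each pair $(l,j)$. Put $x=[a_{l,j}]u^{-j}$ and $\gamma=\gamma_l$. Solve $\sigma_Qb-b=x$ in the completed maximal unramified extension of the analogue of $R_Q$ over $C$. By the Dieudonn\'e--Dwork lemma, the series
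\[
\exp\Bigl(\sum_{i\ge0}\sigma_Q^i(b)\,T^{p^i}/p^i\Bigr)
\]
has integral coefficients. Let $\varepsilon$ be its value at $T=\gamma$. Then $\sigma_Q\varepsilon=E(\gamma x)\varepsilon$. A Galois element that sends $b$ to $b+c$, with $c\in\Z_p$, multiplies $\varepsilon$ by $\zeta_{p^l}^c$. So $\varepsilon$ transforms by the required character.

Since $\sigma_Q^ib=b+x+\dots+x^{p^{i-1}}$, we have
\begin{equation}\label{eq:log}
\log\varepsilon=-\sum_{i\ge0}\frac{c_i}{p^i}\,x^{p^i},\qquad c_i=\sum_{h\le i}p^{i-h}\gamma^{p^h}=-\sum_{h>i}p^{i-h}\gamma^{p^h}.
\end{equation}
The first expression for $c_i$ shows that $c_i/\gamma^{p^i}$ is a unit when $i<l$. The second shows that it is divisible by $p$ when $i\ge l$. Hence $\log\varepsilon\in R_Q[1/p]$, and a $p$-power of $\varepsilon$ lies in $R_Q$. As $R_{Q'}$ is henselian, $\varepsilon\in R_{Q'}$.

Finally $d\varepsilon/\varepsilon=j\sum_ic_ix^{p^i}\,du/u$. Let $\beta$ be the sum, over all pairs, of the terms with $i<l$. Exactly one pair has $p^{l-1}j=s$, and for it $v(jc_{l-1})=1$.
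\end{proof}

We expand elements of $M_{t,Q}$ as $\sum c_ju^j\varepsilon$, with \emph{exponents} $j\in\theta_{Q,t}+\Z$. We expand forms in the same way after dividing by $du/u$. The terms with $j<0$ form the \emph{polar part}, and a form without polar part is \emph{regular}.

\begin{lemma}\label{lem:homotopy}
For $\eta\in M_{t,Q}\,du$ we have $\sigma\eta-\sigma_Q\eta=df$, with $f\in M_{t+1,Q}$ and $v(f)\ge v(\eta)+p-1$.
\end{lemma}

\begin{proof}
Let $w$ be a parameter of $R_{Q'}$ defined over $C$, and write $\sigma(w)=\sigma_Q(w)(1+pz)$ with $z\in R_{Q'}$. Let $\Phi=\sum b_iw^i$ be the primitive of $\eta$ in the eigenspace, so that $v(ib_i)\ge v(\eta)$. Take
\[
f=\sigma\Phi-\sigma_Q\Phi=\sum_{i\neq0}\sigma(ib_i)\,\sigma_Q(w)^i\sum_{h\ge1}\binom{i-1}{h-1}\frac{(pz)^h}{h}.
\]
This lies in the $\rho_{t+1}$-eigenspace and converges on all circles near the boundary. Since $p$ divides $p^h/h$, letting the circle tend to the boundary shows that $f$ is bounded and satisfies the estimate.
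\end{proof}

\section{Estimating the Frobenius}
\subsection{Choosing a basis}
\begin{lemma}\label{lem:RR}
\begin{enumerate}
\item Every collection of polar parts of forms in the $M_{t,Q}\,du$ comes from $M_t\otimes\Omega^1$. The everywhere regular forms are a free $\cO$-module of rank $g-1+m-\Omega_t$.
\item Let $M_{t,Q}^{>0}$ consist of the series with positive exponents. Then $\bigoplus_QM_{t,Q}$ is the direct sum of $M_t$, of $\bigoplus_QM_{t,Q}^{>0}$, and of a free $\cO$-module $Z_t$ of rank $g-1+m_0+\Omega_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reduce modulo the maximal ideal of $\cO$. The sections with exponents $\ge0$ form a line bundle $\mathcal L$ on $X$ whose $N$-th power is $\cO_X(-\sum N\theta_{Q,t}Q)$. Thus $\deg\mathcal L=-\Omega_t>-m$, and $H^1(X,\mathcal L\otimes\Omega^1(\Sigma))=0$. The sections with positive exponents form a line bundle of degree $-\Omega_t-m_0<0$, which has no global sections.

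Riemann--Roch now gives both statements modulo the maximal ideal, and hence for the $p$-adic completions. Overconvergence depends only on polar parts, so \S\ref{ss:coh}(1) gives the lemma.
\end{proof}

We attach a form $\omega_y\in M_t\otimes\Omega^1$ to each member $y$ of the multiset $\cS_t$.
\begin{itemize}
\item For $y=0$, take forms with the same polar parts as $df$, where $f$ runs through a basis of $Z_t$.
\item For $y=j/s_Q\in\cS_{Q,t}$, take $\pi$ times a form in $M_t\otimes\Omega^1$ that has polar part $u^{j-s_Q}\varepsilon\,du/u$ at $Q$ and is regular elsewhere.
\item For $y=1$, take $\pi$ times the members of a basis of the everywhere regular forms.
\end{itemize}

Fix a weight $H$ and $\mu\in\R$. A local series or form with coefficients $c_j$ has \emph{$H$-order at least $\mu$} if
\[
v(c_j)\ge\mu\quad(j\ge0),\qquad v(c_j)\ge\mu-H_Q(j/s_Q)\quad(j<0).
\]
At a tame point we replace the second condition by $c_j=0$. Such a series has Gauss valuation at least $\mu$. By the definition of a weight, multiplication by $\mathcal A_Q$ preserves the condition.

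Let $V_t^\mu\subset V_t$ be the set of classes of forms $\omega$ that can be written at every $Q$ as
\begin{equation}\label{eq:rep}
\omega=\eta_Q+df_Q,\qquad \eta_Q\text{ of $H$-order}\ge\mu,\qquad f_Q\in M_{t,Q}[1/p],\quad v(f_Q)\ge\mu .
\end{equation}

\begin{proposition}\label{prop:basis}
The $\omega_y$ form a basis of $V_t$. Each class in $V_t^\mu$ equals $\sum c_y\omega_y$ with $v(c_y)+H(y)\ge\mu$.
\end{proposition}

\begin{proof}
Let $\Lambda^\mu$ be the set of these sums, a closed submodule of $V_t$. The pairing of \eqref{eq:rep} with a fixed form $\omega'$ is $\sum_Q\mathrm{Res}(\eta_Q\int\omega'-f_Q\omega')$. Estimating the first term on a fixed circle near the boundary, we see that this has valuation at least $\mu-O(1)$. So $V_t^\mu$ shrinks to $0$ as $\mu\to\infty$. It is therefore enough to show that $V_t^\mu$ lies in the closure of $\Lambda^\mu+V_t^{\mu+1}$. We modify $\omega$ in four steps.

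First, use Lemma \ref{lem:RR}(1) to choose global forms whose polar parts are the terms of the $\eta_Q$ of exponent $<-i$, and whose Gauss valuations tend to infinity with $i$. These forms tend to zero on circles near the boundary, so their classes tend to zero by duality. We may thus assume that each $\eta_Q$ has finite polar part.

Second, let $d_0$ be the local operator obtained from $d$ by dropping the term $p\beta'$. It preserves $H$-order, and $d-d_0$ raises $H$-order by at least $1$. Suppose that the lowest exponent $j$ of $\eta_Q$ satisfies $j\le-s$, where $s=s_Q>0$. Then $f=c_j\beta_s^{-1}u^{j+s}\varepsilon$ has $H$-order at least $\mu$, and subtracting $d_0f$ from $\eta_Q$ removes its lowest term. Add $f$ to $f_Q$ and repeat. At the end all exponents of $\eta_Q$ exceed $-s_Q$, and \eqref{eq:rep} holds up to errors of $H$-order at least $\mu+1$.

Third, decompose $(f_Q)$ by Lemma \ref{lem:RR}(2). Remove the global component by subtracting an exact form. Remove the $Z_t$-component by subtracting a combination of the $\omega_y$ with $y=0$, with coefficients of valuation at least $\mu$. Absorb $d_0$ of the positive component into $\eta_Q$; this keeps the exponents above $-s_Q$. Now $f_Q=0$.

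Fourth, remove each polar term $cu^{j-s_Q}\varepsilon\,du/u$ by subtracting $c\pi^{-1}\omega_y$, where $y=j/s_Q$. This lies in $\Lambda^\mu$ because $v(c)+H(y-1)\ge\mu$, and its regular parts have valuation at least $\mu$. Remove the polar parts of the errors by a global form with class in $V_t^{\mu+1}$. What remains is everywhere regular of valuation at least $\mu$, so its class lies in $\Lambda^\mu$.

This proves the estimate. The argument of the first step also shows that forms with finite polar parts have dense image in $V_t$. So the $r$ classes $\omega_y$ span $V_t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weights}}
For a real function $h$ on $\cS_t$, put $v_h(\sum c_y\omega_y)=\min_y(v(c_y)+h(y))$. We use the same symbol for the induced valuation on $\bigwedge^kV_t$. Write $H\circ p$ for the function $y\mapsto H(py)$.

\begin{proposition}\label{prop:frob}
For every weight $H$ and every $w\in\bigwedge^kV_t$, we have $v_H(Fw)\ge v_{H\circ p}(w)$.
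\end{proposition}

\begin{proof}
By Proposition \ref{prop:basis} it suffices to show that $F\omega_y\in V_{t+1}^{H(py)}$.

If $y=0$, then locally $\omega_y=\eta+df$, with $\eta$ regular and $\eta,f$ integral. By Lemma \ref{lem:homotopy}, $\sigma\omega_y$ is the sum of $\sigma_Q\eta$ and the differential of an integral series. Since $\Theta\in\mathcal A_Q$, this gives $F\omega_y\in V^0_{t+1}$.

If $y>0$, then $v(\omega_y)\ge1$. So $\sigma\omega_y=\sigma_Q\omega_y+df$ with $v(f)\ge p\ge H(py)$. The regular part of $\omega_y$ contributes a form of $H$-order at least $p$ to $\sigma_Q\omega_y$. The polar part, if there is one, contributes $p\pi\Theta u^{p(j-s_Q)}\varepsilon\,du/u$. This has $H$-order at least $p+H(py-p)=H(py)$.
\end{proof}

It follows that $v_{H_{t+1}}(Fw)-v_{H_t}(w)$ is at least the sum of the $k$ smallest of the numbers $H_{t+1}(py)-H_t(y)$. Summing over a common period bounds the least slope of $\bigwedge^kV_0$ from below, which proves the first assertion of Theorem \ref{thm:weights}.

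The identity function is a weight, since $s_Q^{(i)}\le s_Q/p^i$. It gives $NP(\rho)\ge HP$. Replacing $\rho$ by $\rho^{-1}$ replaces every slope $y$ of either polygon by $1-y$. So the inequalities for $\rho$ and $\rho^{-1}$ force the endpoints to agree. \qed

\subsection{Step weights}\label{ss:step}
Suppose that $\rho^p$ is tame. For $z\in[0,1)$, the function $H^z(y)=\lceil y-z\rceil$, used at every wild point, is a weight. Let $z'=\{pz\}$ and $y\in[0,1]$. Then $H^{z'}(py)$ counts the $c\in\{0,\dots,p-1\}$ with $\{z+c/p\}<y$. Hence
\begin{equation}\label{eq:Delta}
\Delta_z(y):=H^{z'}(py)-H^z(y)=\#\bigl\{1\le c\le p-1:\{z+c/p\}<y\bigr\},
\end{equation}
which is nondecreasing in $y$. If $y_{t,1}\le\dots\le y_{t,r}$ are the elements of $\cS_t$, then
\begin{equation}\label{eq:sum}
\sum_{i\le k}\Delta_z(y_{t,i})=\sum_{c=1}^{p-1}\bigl(k-\nu_t(z+c/p)\bigr)^+ .
\end{equation}
Theorem \ref{thm:weights} with $H_t=H^{\{p^tz\}}$ therefore gives $NP(\rho)\ge GP$.

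\section{Finishing the proof of Theorem \ref{thm:main}}\label{s:generic}
\subsection{The generic character}
Fix data as in Theorem \ref{thm:main}(2) and an integer $\kappa\ge2\max s_Q+2$. Consider the moduli stack over $\overline\F_p$ of genus $g$ curves with $m$ distinct points, each carrying a uniformizer modulo its $\kappa$-th power. It is smooth, with tangent spaces $H^1(X,T_X(-\kappa\Sigma))$. Choose an irreducible variety with a smooth map to this stack, and let $K$ be a separable closure of its function field. We obtain $(X,\Sigma,(u_Q))$ over $K$ whose Kodaira--Spencer map
\begin{equation}\label{eq:KS}
\mathrm{Der}(K)\longrightarrow H^1(X,T_X(-\kappa\Sigma))
\end{equation}
is surjective.

Since $K$ is separably closed, Frobenius minus the identity is surjective on $H^1(X,\cO_X)$. So there is a function on $U$ that is Artin--Schreier equivalent to $u_Q^{-s_Q}$ at each wild point and to $0$ at each tame point. Let $\rho^{wild}$ be its character.

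Let $N$ be the least common denominator of the $\theta_Q$. The divisor $\sum N\theta_QQ$ has degree divisible by $N$, so its class is divisible by $N$ in $\mathrm{Pic}(X)$. Kummer theory then gives a character $\chi$ with exponents $\theta_Q$.

The character $\rho=\rho^{wild}\chi$ satisfies $(*)$ with $n=1$. Thus $\pi$ is a uniformizer of $\cO$, and $\beta=s_Q\pi u^{-s_Q}$. By \S\ref{ss:coh}(4) and \S\ref{ss:step}, part (2) of the theorem will follow from $NP(\rho)\le GP$.

\begin{lemma}\label{lem:isometry}
For this $\rho$ and $H=H^z$, equality holds in Proposition \ref{prop:frob}.
\end{lemma}

\begin{proof}
The matrix of $F:V_t\to V_{t+1}$ in the bases $\pi^{-H(py)}\omega_y$ and $\pi^{-H(y)}\omega_y$ is integral. We must show that its determinant is a unit. This amounts to equality in
\[
v(\det F|_{V_t})\ge\sum_{y\in\cS_t}H(py)-\sum_{y\in\cS_{t+1}}H(y),
\]
where the determinant is taken in the bases $\omega_y$. Since $p\nmid s_Q$, the map $y\mapsto\{py\}$ is a bijection $\cS_{Q,t}\to\cS_{Q,t+1}$. As $H(y)-y$ has period $1$, the right side is the same for all weights. For the identity weight, the sum of these inequalities over a period is an equality, because $NP(\rho)$ and $HP$ have the same endpoints.
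\end{proof}

\subsection{The Gauss--Manin connection}
Lift the derivation $x_i\,\partial/\partial x_i$ of $\cO$ to a derivation $\delta_i$ of $A$, and hence of $B$. The Lie derivative along $\delta_i$ induces the Gauss--Manin operator $\nabla_i$ on $V_t$. The horizontality of Frobenius reads $\nabla_iF=pF\nabla_i$.

On $R_Q$ we have $\delta_i=\delta_{i,Q}+\xi_{i,Q}\,u\frac d{du}$, where $\delta_{i,Q}$ acts on coefficients and $\xi_{i,Q}\in R_Q$. By \eqref{eq:log} we have $\delta_{i,Q}\varepsilon=0$. So the Lie derivative of a local form $\varphi\,du/u$ is
\begin{equation}\label{eq:Lie}
\delta_{i,Q}(\varphi)\frac{du}u+d(\xi_{i,Q}\,\varphi),
\end{equation}
where $\delta_{i,Q}$ acts on the coefficients $c_j$ of $\varphi$. Modulo $\pi$, the tuples $\xi_i=(\xi_{i,Q})_Q$ represent the Kodaira--Spencer classes, up to sign.

Write $\nabla_i\omega_y=\sum_{y'}\Gamma^i_{y'y}\omega_{y'}$.

\begin{proposition}\label{prop:GM}
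\begin{enumerate}
\item We have $v(\Gamma^i_{y'y})\ge\lceil y\rceil-\lfloor y'\rfloor$.
\item Let $\overline\Gamma{}^i$ be the reduction modulo $\pi$ of the block $(\pi^{-1}\Gamma^i_{y'y})_{y'<1,\,y>0}$. For every nonzero vector $c$ in its source, the vectors $\overline\Gamma{}^ic$, for $1\le i\le\ell$, span its target.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Proposition \ref{prop:basis} with the weight $H(y)=\lfloor y\rfloor$. If $y=0$, then \eqref{eq:Lie} gives $\nabla_i\omega_y\in V_t^0$. If $y>0$, the polar part of $\omega_y/\pi$ has constant coefficients. The first term of \eqref{eq:Lie} is then regular, so $\nabla_i\omega_y\in V_t^1$. This proves (1).

For $f\in\bigoplus_QM_{t,Q}$, choose a form in $M_t\otimes\Omega^1$ with the same polar parts as $df$. Its class lies in $V_t^0$. Let $\mathrm{cl}(f)$ be the vector of its coordinates at the $y'<1$, reduced modulo $\pi$. This does not depend on the chosen form. It defines a $K$-linear map on $\bigoplus_QM_{t,Q}/\pi$ that kills $M_t$. For $j>0$ we have
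\[
d(u^j\varepsilon)=(ju^j+s_Q\pi u^{j-s_Q})\,\varepsilon\,\frac{du}u+(\text{a form of $H$-order}\ge1).
\]
So $\mathrm{cl}$ kills the series with exponents $>s_Q$, and for $0<j<s_Q$ it sends $u^j\varepsilon$ to $s_Q$ times the basis vector indexed by $j/s_Q$. It sends a basis of $Z_t$ to the basis vectors with $y'=0$. Hence $\mathrm{cl}$ is surjective.

Let $\varphi_Q\,du/u$ be the expansion at $Q$ of the reduction of $\sum_{y>0}c_y\omega_y/\pi$. This reduction is a nonzero section of a line bundle on the irreducible curve $U$, so every $\varphi_Q$ is nonzero. The map
\[
\xi\longmapsto\mathrm{cl}\bigl((\xi_Q\varphi_Q)_Q\bigr),\qquad\xi\in\textstyle\bigoplus_QK((u_Q)),
\]
is therefore surjective. It kills the tuples that come from vector fields on $U$. It also kills those with $\mathrm{ord}\,\xi_Q\ge\kappa-1$ for all $Q$, because the exponents of $\varphi_Q$ exceed $-s_Q$. So it factors through $H^1(X,T_X(-\kappa\Sigma))$. By \eqref{eq:Lie} it sends $\xi_i$ to $\overline\Gamma{}^ic$. Now (2) follows from the surjectivity of \eqref{eq:KS}.
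\end{proof}

\subsection{Horizontal subspaces}
\begin{proposition}\label{prop:digit}
Let $W\subset V_t$ be a $k$-dimensional subspace stable under all the $\nabla_i$, and let $w$ span $\bigwedge^kW$. For each $z'\in[0,1)$ there is $c\in\{0,\dots,p-1\}$ such that $z=(z'+c)/p$ satisfies
\[
v_{H^{z'}\circ p}(w)=v_{H^z}(w)+\sum_{i\le k}\Delta_z(y_{t,i}).
\]
\end{proposition}

\begin{proof}
For integers $0\le\alpha<\alpha'\le p$, set
\[
h_{\alpha,\alpha'}(y)=\min\bigl(\alpha',\max(\alpha,H^{z'}(py))\bigr),\qquad
\Psi(\alpha,\alpha')=v_{h_{\alpha,\alpha'}}(w)-\sum_{i\le k}h_{\alpha,\alpha'}(y_{t,i}).
\]
On $[0,1]$ we have $h_{0,p}=H^{z'}\circ p$ and $h_{c,c+1}=H^{(z'+c)/p}+c$. So we need $\Psi(0,p)=\Psi(c,c+1)$ for some $c$. It suffices to show that if $\alpha'-\alpha\ge2$, then $\Psi(\alpha,\alpha')$ equals $\Psi(\alpha,\alpha'-1)$ or $\Psi(\alpha+1,\alpha')$.

Put $h=h_{\alpha,\alpha'}$, so that $h(0)=\alpha$ and $h(1)=\alpha'$. Let $I$ and $J$ be the subsets of $\cS_t$ on which $h=\alpha$ and $h=\alpha'$, respectively. Then $I$ is an initial segment and $J$ is a final segment. Let $\Lambda$ be the lattice with basis $e_y=\pi^{-h(y)}\omega_y$, and let $\overline W$ be the image of $W\cap\Lambda$ in $\Lambda/\pi\Lambda$. We may take $w$ to be the wedge of a basis of $W\cap\Lambda$, so that $v_h(w)=0$.

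By Proposition \ref{prop:GM}(1), the operator $\pi^{\alpha'-\alpha-1}\nabla_i$ preserves $\Lambda$. Since $\alpha'-\alpha-1\ge1$, its reduction modulo $\pi$ is $K$-linear. By the same estimates, this reduction is the block of $\overline\Gamma{}^i$ with columns in $J$ and rows in $I$, all other entries being zero. It preserves $\overline W$. There are two cases.

\emph{Case 1: every vector of $\overline W$ has vanishing $J$-coordinates.} Then $k\le r-|J|$. Lower $h$ by $1$ on $J$, which gives $h_{\alpha,\alpha'-1}$. The sum over $i\le k$ is unchanged. The new lattice still contains $W\cap\Lambda$, so the valuation of $w$ is unchanged as well.

\emph{Case 2: some vector of $\overline W$ has a nonzero $J$-coordinate.} By Proposition \ref{prop:GM}(2), $\overline W$ contains $e_y$ for all $y\in I$. In particular $|I|\le k$. Raise $h$ by $1$ on $I$, which gives $h_{\alpha+1,\alpha'}$. The sum over $i\le k$ increases by $|I|$. Choose a basis of $W\cap\Lambda$ that includes lifts of the $e_y$ with $y\in I$. These lifts are divisible by $\pi$ in the new lattice. So the valuation of $w$ increases by at least $|I|$, and it cannot increase by more.
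\end{proof}

\subsection{Finishing the proof}
Fix $k$. The isocrystal $(V_0,F^a)$ has a slope filtration whose subobjects carry the smallest slopes \cite[\S14.4]{Ke}. Since $K$ is separably closed, each graded piece has a basis of eigenvectors for a power of $F^a$. So there are a multiple $b$ of $a$ and an $F^b$-stable subspace $W_0\subset V_0$ of dimension $k$ that carries the $k$ smallest slopes.

Let $W_t$ be the span of $F^tW_0$. The map $W_t\to V_t/W_t$ induced by $\nabla_i$ is $L$-linear and intertwines $F^b$ with $p^bF^b$. All slopes on the target exceed those on the source, so this map is zero. Thus $W_t$ is stable under the $\nabla_i$.

Let $w_0$ span $\bigwedge^kW_0$ and put $w_t=F^tw_0$. Let $T$ be a large multiple of $b$ and set $z_T=0$. Apply Lemma \ref{lem:isometry} and Proposition \ref{prop:digit} for $t=T-1,\dots,0$. We obtain digits $c_t$ and numbers $z_t=(z_{t+1}+c_t)/p$ with
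\[
v_{H^{z_{t+1}}}(w_{t+1})=v_{H^{z_t}}(w_t)+\sum_{i\le k}\Delta_{z_t}(y_{t,i}).
\]
Now $w_T$ is $w_0$ times a scalar of valuation $T(p-1)NP(\rho)(k)$. Summing over $t$ gives
\begin{equation}\label{eq:tele}
T(p-1)NP(\rho)(k)\le k+\sum_{t=0}^{T-1}\sum_{i\le k}\Delta_{z_t}(y_{t,i}).
\end{equation}

It remains to make the sequence periodic. Let $D$ be a common denominator of all the $y_{t,i}$, and fix a multiple $T_0$ of $b$ with $p^{T_0}>D$. Let $z\in\Z_{(p)}\cap[0,1)$ have as its base $p$ expansion the periodic repetition of $c_0,\dots,c_{T-1}$ followed by $T_0$ zeros. For $0\le t\le T$ we have $z_t\in p^{t-T}\Z$ and $0\le\{p^tz\}-z_t<p^{t-T}/D$. Hence $\lfloor D\{p^tz\}\rfloor=\lfloor Dz_t\rfloor$, so $H^{\{p^tz\}}$ and $H^{z_t}$ agree on $\frac1D\Z$.

By \eqref{eq:sum} and the nonnegativity of $\Delta$, the double sum in \eqref{eq:tele} is at most $(T+T_0)(p-1)GP(k)$. Letting $T\to\infty$ gives $NP(\rho)(k)\le GP(k)$, which proves part (2). Theorem \ref{thm:weights}, applied to a character that attains $GP$, shows that $GP\ge HP$ with the same endpoints. This completes part (1). \qed

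\section{Higher powers of $p$}
\subsection{Computing the slopes}
Fix $d\ge1$ prime to $p$ and $\theta\in[0,1)$ with $(p-1)\theta\in\Z$. For $e\in\{1,2,\dots,\infty\}$, put $\cT_e=\frac1d(\theta+\Z)\cap(0,e)$. Consider characters on $\mathbb P^1$ with Swan conductor $d$ and exponent $\theta$ at $\infty$, at most tame at $0$, unramified elsewhere, and with $\rho^p$ tame. For these, $\cS_t=\cT_1$ for all $t$. In this subsection and the next, $GP$ and the weights refer to these data.

The supporting line of slope $\mu$ of a polygon with slopes $x_i$ has intercept $\sum_i\min(0,x_i-\mu)$. To compare two polygons it suffices to compare these intercepts for a dense set of $\mu$.

\begin{lemma}\label{lem:slopes}
The slopes of $GP$ are the $\lambda(y)$ for $y\in\cT_1$. For each $\mu$ outside a discrete subset of $\R$, there is a weight $H$ such that for all $e$
\begin{equation}\label{eq:legendre}
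\sum_{y\in\cT_e}\min\Bigl(0,\frac{H(py)-H(y)}{p-1}-\mu\Bigr)=\sum_{y\in\cT_e}\min(0,\lambda(y)-\mu).
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\mu<1$ and choose $\tau$ with $\mathrm{rot}(\tau)=\mu$. Put $J=[\tau,\tau+\frac1p)$. Excluding finitely many $\mu$, we may assume that $\mu$ is neither a slope of $GP$ nor one of the $\lambda(y)$. Let
\[
S=\{y\in\cT_1:\tau(y)<\tau\}=\{y\in\cT_1:\lambda(y)<\mu\},\qquad k=|S|.
\]
Thus $y\in S$ exactly when the sequence $y_0,y_1,\dots$ has a term outside $J$ and the first such term lies to the left of $J$. Let $S'$ be the image of $S$ under the permutation $y\mapsto\{py\}$ of $\cT_1$. The function $1_{S'}-1_S$ is $\le0$ to the left of $J$, zero on $J$, and $\ge0$ to the right of $J$. Consequently
\[
\Phi(z)=\sum_{y\in S}\bigl(H^z(py)-H^z(y)\bigr)=\text{const}+\sum_{y>z}(1_{S'}-1_S)(y)
\]
takes its maximum on $[0,1)$ at every point of $J$. Since $\Delta_z$ is nondecreasing, the left side of \eqref{eq:sum} is at most $\sum_{y\in S}\Delta_z(y)$. Averaging over a periodic orbit gives $(p-1)GP(k)\le\Phi(\tau)$.

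Next put $z_0=\tau$, and for $t<0$ define $z_t\in J$ and $c_t\in\Z$ by $pz_t=z_{t+1}+c_t$. As $\phi_\tau(z_t)=z_{t+1}+c_t$, the $c_t$ have mean $(p-1)\mu$. By \eqref{eq:Delta}, $\Delta_{z_t}$ equals $c_t$ on $J$. So it is at most $c_t$ on $S$ and at least $c_t$ on $\cT_1\setminus S$.

By Helly's selection theorem, a subsequence of the averages $\frac1T\sum_{-T\le t<0}H^{z_t}$ converges pointwise to a weight $H$. The numbers $(H(py)-H(y))/(p-1)$ are at most $\mu$ on $S$ and at least $\mu$ off $S$. Their sum over $S$ is $\Phi(\tau)/(p-1)\ge GP(k)$. By Theorems \ref{thm:main} and \ref{thm:weights}, their polygon lies below $GP$. So the two polygons meet at $k$ and share the supporting line of slope $\mu$ there.

Hence $GP$ has exactly $k$ slopes below $\mu$. This proves the first assertion, and also \eqref{eq:legendre} for $e=1$ and $0<\mu<1$.

For general $e$ and $\mu$, use the weight attached to $\{\mu\}$. Both $\lambda(y)$ and $(H(py)-H(y))/(p-1)$ fix the integers and commute with integer translation. On $\cT_1$ they take values in $[0,1]$ and have the same sum $\sum y$. So \eqref{eq:legendre} holds on each unit interval separately.
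\end{proof}

\subsection{The projective line}\label{ss:line}
Let $f=\sum_{p\nmid j}a_jx^j\in\F_q[x]$ have degree $d$, and write $q=p^b$. Let $\rho_{f,n}$ be the product of the character of $\sum[a_jx^j]\in W_n(\F_q[x])$ and the Kummer character of $x^{-\theta}$. Its breaks at $\infty$ are $d,\dots,p^{n-1}d$. Define
\[
\sum_h\Theta_hx^h=\prod_jE(T[a_j]x^j),\qquad M=(\Theta_{pi-j})_{i,j\in\theta+\Z,\ i,j>0},\qquad \mathcal C(T,s)=\det(1-sM^{\sigma^{b-1}}\cdots M^\sigma M).
\]
The coefficients of $\mathcal C$ lie in $\Z_q[[T]]$. Dwork's trace formula (see \cite{AS,LW}) gives
\begin{equation}\label{eq:dwork}
\mathcal C(\gamma_n,s)=\prod_{i\ge0}L(\rho_{f,n},q^is),
\end{equation}
with an additional factor $\prod_{i\ge1}(1-q^is)$ when $\theta=0$.

\begin{proposition}\label{prop:line}
There is an $f$ such that for every $n\geq1$, with $e=p^{n-1}$, the slopes of $NP(\rho_{f,n})$ are the $\lambda(y)/e$ for $y\in\cT_e$.
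\end{proposition}

\begin{proof}
Let $P_\infty$ be the polygon with slopes $\lambda(y)$ for $y\in\cT_\infty$. For every weight $H$,
\[
\mathrm{ord}_T\,\Theta_{pi-j}\ge\lceil(pi-j)/d\rceil\ge H(pi/d)-H(j/d).
\]
By \eqref{eq:legendre}, the coefficient of $s^k$ in $\mathcal C$ therefore has $T$-adic order at least $b(p-1)P_\infty(k)$.

By Theorem \ref{thm:main} we can choose $f$ with $NP(\rho_{f,1})=GP$. By Lemma \ref{lem:slopes} and \eqref{eq:dwork}, $\mathcal C(\gamma_1,s)$ then has $q$-adic Newton polygon $P_\infty$. So at each vertex $k$ of $P_\infty$, the coefficient of $s^k$ is $T^{b(p-1)P_\infty(k)}$ times a unit. Since $v(\gamma_n)=1/e$, the polygon of $\mathcal C(\gamma_n,s)$ is $P_\infty/e$. Now apply \eqref{eq:dwork} again.
\end{proof}

\subsection{Proof of Theorem \ref{thm:higher}}
\paragraph{The lower bound.} Take $\mu$ outside a discrete set. At each wild point $Q$, let $H$ be given by Lemma \ref{lem:slopes} for $d_Q$, $\theta_Q$ and $e_Q\mu$, and put $H_Q(y)=H(e_Qy)/e_Q$. Since the breaks are minimal, this defines a weight for $\rho$. By \eqref{eq:legendre}, the polygon that Theorem \ref{thm:weights} attaches to this constant sequence has the same supporting line of slope $\mu$ as $P$. This proves (1).

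\paragraph{Attaining the bound.} Let $R=\overline\F_p[[c]]$ and $n=\max n_Q$. At each wild point choose a polynomial $f_Q$ as in Proposition \ref{prop:line}. Pull back the wild part of $\rho_{f_Q,n_Q}$ along $x=c^N/u_Q$. This gives a $\Z/p^n$-torsor on a punctured neighborhood of the section $Q_R$ of $X_R$. At tame points take the trivial torsor.

By proper base change, $H^2_{\text{\'et}}(X_R,\Z/p^n)=0$. By the localization sequence, there is a torsor on $U_R$ that differs from each local torsor by one unramified along $Q_R$. Its fiber at $c=0$ is unramified on all of $X$. After subtracting the constant extension of that fiber, we may assume that it is trivial. Let $\rho$ be the product of the resulting character with $\chi$.

Blow up $X_R$ along the ideals $(u_Q,c^N)$ at the wild points. The special fiber is $X$ with an $x$-line attached at each wild point, and the nodes have equations $u_Qx=c^N$. Let $\mathcal Y$ be the normalization of this model in the cover cut out by $\rho$. Along an $x$-line, away from its node, the cover is \'etale locally the constant family given by $\rho_{f_Q,n_Q}$. At the node its wild part is \'etale, and its tame part adjoins roots of $u_Q$ and $x$ of the same order dividing $N$. So $\mathcal Y$ is a semistable curve. The $\rho$-part of the cohomology of its normalized special fiber is the sum of the cohomologies of $\chi$ on $X$ and of the $\rho_{f_Q,n_Q}$ on $\mathbb P^1$.

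By \cite[Expos\'e IX]{SGA}, the $p$-divisible group of the generic Jacobian has a functorial filtration with three graded pieces. One is multiplicative and one is \'etale. The third extends over $R$, and its special fiber is the $p$-divisible group of the Jacobian of the normalized special fiber.

By Grothendieck's specialization theorem and the hypothesis on $\chi$, the polygon $NP(\rho)$ of the generic fiber lies below a polygon $P'$ with the same endpoints, whose slopes are the $\lambda(e_Qy)/e_Q$ for $y\in\cS_{Q,0}$ together with some zeros and ones. The endpoints are those of $HP$, which are also those of $P$. They determine the numbers of zeros and ones, so $P'=P$. Finally, specialize $\rho$ to a finite field as in \S\ref{ss:coh}(4), keeping $X$ fixed, and apply (1). \qed

\subsection{An example where no weight is optimal}\label{ss:example}
\begin{proposition}
Let $p=7$ and $X=\mathbb P^1$. Consider the characters that are tame at $0$, unramified on $\mathbb G_m$, and have exponent $\frac13$ and wild breaks $1,23$ at $\infty$. The supremum of the bounds in Theorem \ref{thm:weights} at $k=6$ is $\frac{41}{42}$. Every such character has $NP(\rho)(6)>\frac{41}{42}$.
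\end{proposition}

\begin{proof}
After enlarging $q$ and twisting by a constant character, \eqref{eq:dwork} applies with
\[
\sum_h\Theta_hx^h=E(zx)\prod_{j\le23}E(\pi[a_j]x^j),\qquad z=\gamma_2[a_0],\qquad a_0a_{23}\ne0.
\]
Indexing the exponent $i+\frac13$ by $i\ge0$, we have $M=(\Theta_{7i+2-j})$. Put $w(h)=7\lfloor h/23\rfloor+\min(7,\,h\bmod23)$, so that $7v(\Theta_h)\ge w(h)$. For a weight $H$, put $\widetilde H(i)=7H((i+\frac13)/23)$. Then $\widetilde H(i+h)-\widetilde H(i)\le w(h)$ for $h\geq 0$.

Let $S=\{0,1,2,3,4,6\}$. The permutation sending these elements $i$ to $j=2,6,0,1,4,3$ has
\[
\sum w(7i+2-j)=0+3+7+7+10+14=41.
\]
So $\sum_{i\in S}(\widetilde H(7i+2)-\widetilde H(i))\le41$ for every weight, and the supremum is at most $\frac{41}{42}$.

Now take the piecewise linear weight with $\widetilde H(i)=\min(7,(i-3)^+)$ for $-1\le i\le22$. For $i=0,\dots,7$, the differences $\widetilde H(7i+2)-\widetilde H(i)$ are
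\[
0,\ 6,\ 7,\ 7,\ 10,\ 12,\ 11,\ 12,
\]
and they are at least $14$ for $i\ge8$. So the supremum is $\frac{41}{42}$. Moreover this bound has a vertex at $k=6$, and $S$ is the unique minimizing set of six indices. By the Cauchy--Binet formula, $NP(\rho)(6)=\frac{41}{42}$ would force the principal minor of $M$ on $S$ to have valuation $\frac{41}7$.

For $i\in\{0,2,3,6\}$ and $j\in\{4,6\}$, the bound by $w$ shows that $7v(M_{ij})>\widetilde H(7i+2)-\widetilde H(j)$. So the leading term of the minor is divisible by that of the block with rows $1,4$ and columns $4,6$. Modulo terms of higher valuation, the determinant of this block is
\[
\Theta_5\Theta_{24}-\Theta_3\Theta_{26}\equiv\pi[a_{23}]z^6\Bigl(\frac1{5!}-\frac1{3!\,3!}\Bigr)=-\frac7{360}\,\pi[a_{23}]z^6 .
\]
The factor $7$ makes the valuation of the minor larger than $\frac{41}7$.
\end{proof}

\end{document}
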